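\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[$g$-elements and square roots]{$g$-elements, ear decompositions and square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swartz proved that in characteristic zero the face ring of a complex with a convex ear decomposition has an Artinian reduction with a $g$-element \cite{Sw}. We give a short proof which assumes only textbook facts about face rings of balls and spheres. It uses no Lefschetz theorem, canonical module, volume map or differential operator. The main step is to take the square root of one polynomial identity modulo two, and is a streamlined case of a lemma of Hibi and Miyashita \cite{HM}. Convexity plays no role.
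\end{abstract}

\maketitle

Inequalities for the $h$-vector of a simplicial complex often come from a linear form whose powers act injectively on a quotient of the face ring. Swartz showed that in characteristic zero such a form, a $g$-element, exists for every complex with a convex ear decomposition \cite[Theorem 3.9]{Sw}. This strengthened earlier inequalities of Chari \cite{Ch}. Swartz's argument rests on the hard Lefschetz theorem for simplicial polytopes \cite{St2,Mc}, a consequence of it for balls, and duality for canonical modules. A second route goes through the Lefschetz theorem for cycles of Adiprasito, Papadakis and Petrotou \cite{APP}, which is proved by differentiating an explicit formula for the volume map. We reprove Swartz's result, as Theorem \ref{main}, with none of these tools. The only facts we import are those in Theorem \ref{textbook}. In particular, the case of a polytope is proved rather than assumed.

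There are three steps. In Sections \ref{ears} and \ref{face rings} we cap each ear with a cone and deduce that the socle of an Artinian reduction lies in the top degree. In Section \ref{g-elements} we show that for generic linear forms in characteristic two, $\omega^s u=0$ implies $\omega^{\lfloor s/2\rfloor}u=0$ in the relevant degrees. The lemma behind this is a special case of \cite[Lemma 3.3]{HM}, and we give it a shorter proof. Lastly, a determinant which is nonzero modulo two is nonzero. We close by applying the same argument to doubly Cohen-Macaulay complexes.

In what follows $\Delta$ is a finite pure simplicial complex of dimension $d-1\ge 0$ on the vertices $v_1,\dots,v_n$. If $f_i$ counts the faces with $i$ vertices, then the {\it $h$-vector} $(h_0,\dots,h_d)$ is determined by
$$\sum_{i=0}^d h_i t^{d-i}=\sum_{i=0}^d f_i (t-1)^{d-i}.$$
A {\it ball} or {\it sphere} is a simplicial complex homeomorphic to one. The boundary of a $0$-ball is $\{\emptyset\}$.

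\section{Ear decompositions} \label{ears}

\begin{defn}
An {\bf ear decomposition} of $\Delta$ is a list of subcomplexes $\Delta_1,\dots,\Delta_m$ with union $\Delta$ such that
\begin{enumerate}
\item $\Delta_1$ is a $(d-1)$-sphere;
\item for $j\ge 2$, $\Delta_j$ is a $(d-1)$-ball which meets $\Delta_1\cup\dots\cup\Delta_{j-1}$ exactly in $\partial\Delta_j$.
\end{enumerate}
It is {\bf convex} if $\Delta_1$ is the boundary of a simplicial $d$-polytope and every other $\Delta_j$ is a proper subcomplex of such a boundary.
\end{defn}

Convex ear decompositions are due to Chari \cite{Ch}. We will never use the polytopes, since an ear can always be completed to a sphere by a cone. Suppose $m\ge2$, let $v_{n+1}$ be a new vertex, and put
$$\Sigma=\Delta_1\cup\dots\cup\Delta_{m-1},\qquad C=v_{n+1}*\partial\Delta_m,\qquad S=\Delta_m\cup C.$$
The balls $\Delta_m$ and $C$ meet in their common boundary, so $S$ is a $(d-1)$-sphere. As sets of faces,
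\begin{equation} \label{same faces}
\Delta\setminus\Sigma\ =\ \Delta_m\setminus\partial\Delta_m\ =\ S\setminus C.
\end{equation}

\section{Face rings} \label{face rings}

Let $k$ be a field. The {\it face ring} of $\Delta$ is $k[\Delta]=k[x_1,\dots,x_n]/I_\Delta$, where $I_\Delta$ is generated by the squarefree monomials whose supports are not faces. The monomials supported on faces form a $k$-basis of $k[\Delta]$. We allow extra variables, which do not correspond to vertices and act as zero.

Let $\Theta=(\theta_1,\dots,\theta_d)$ be linear forms, $\theta_p=\sum_q a_{pq}x_q$. For a facet $\sigma$ let $D_\sigma$ be the $d\times d$ minor of $(a_{pq})$ on the columns indexed by $\sigma$. We call $\Theta$ a {\it linear system of parameters} (l.s.o.p.) if no $D_\sigma$ vanishes. Write $k(\Delta)=k[\Delta]/\Theta k[\Delta]$, and $k(\Delta)_i$ for its part of degree $i$. The {\it socle} of $k(\Delta)$ consists of the elements annihilated by every variable.

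\begin{defn}
A linear form $\omega$ is a {\bf $g$-element} for $k(\Delta)$ if
$$\omega^{d-2i}:k(\Delta)_i\to k(\Delta)_{d-i}$$
is injective whenever $0\le i\le d/2$. We write $G(\Delta)$ for the set of pairs $(\omega,\Theta)$ over $k$ in which $\Theta$ is a l.s.o.p.\ and $\omega$ is a $g$-element for $k(\Delta)$.
\end{defn}

The following facts go back to Hochster, Reisner and Stanley. The last one holds because the face ring of a sphere is Gorenstein and has $h_d=1$.

\begin{thm}[{\cite[Chapter II]{St}, \cite[Chapter 5]{BH}}] \label{textbook}
Let $k$ be any field and let $\Theta$ be a l.s.o.p.\ for $k[\Delta]$.
\begin{enumerate}
\item[(a)] The ring $k[\Delta]$ is Cohen-Macaulay if and only if it is a free module over the polynomial ring $k[\Theta]$. In that case $\dim_k k(\Delta)_i=h_i$ for $0\le i\le d$.
\item[(b)] If $\Delta$ is a ball or a sphere, then $k[\Delta]$ is Cohen-Macaulay.
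\item[(c)] If $\Delta$ is a sphere, then the socle of $k(\Delta)$ is $k(\Delta)_d$.
\end{enumerate}
\end{thm}

\begin{prop} \label{socle}
Suppose $\Delta$ has an ear decomposition, $k$ is infinite and $\Theta$ is a l.s.o.p.\ for $k[\Delta]$. Then $k[\Delta]$ is Cohen-Macaulay and the socle of $k(\Delta)$ is zero in degrees less than $d$.
\end{prop}

\begin{proof}
We induct on $m$. For $m=1$ this is Theorem \ref{textbook}. For $m\ge2$ take $\Sigma$, $C$ and $S$ as in Section \ref{ears}. Append to $(a_{pq})$ a column for $v_{n+1}$ which, for every facet $\tau$ of $\partial\Delta_m$, lies outside the span of the $d-1$ independent columns indexed by $\tau$. This is possible because $k$ is infinite. Now $\Theta$ is a l.s.o.p.\ for each of $\Delta$, $\Sigma$, $S$ and $C$, and $k(\Delta)$ is unchanged.

By (\ref{same faces}) there are exact sequences of graded $k[x_1,\dots,x_{n+1}]$-modules
$$0\to I\to k[\Delta]\to k[\Sigma]\to0,\qquad 0\to I\to k[S]\to k[C]\to0$$
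with the same kernel $I$. Indeed, both kernels have as a basis the monomials supported on $\Delta_m\setminus\partial\Delta_m$, and in both a variable times a basis monomial is zero unless the product is again a basis monomial.

The modules $k[\Sigma]$, $k[S]$ and $k[C]$ are free over $k[\Theta]$, by induction and Theorem \ref{textbook}. So both sequences split over $k[\Theta]$. Hence $I$ is graded and projective, and therefore free, and $k[\Delta]$ is free as well. Moreover, the sequences stay exact modulo $\Theta$:
$$0\to I/\Theta I\to k(\Delta)\to k(\Sigma)\to0,\qquad 0\to I/\Theta I\to k(S)\to k(C)\to0.$$
Let $u$ be a socle element of $k(\Delta)$ of degree less than $d$. Its image in $k(\Sigma)$ is zero by induction, so $u\in I/\Theta I$. The second sequence makes $u$ a socle element of $k(S)$, and so $u=0$ by Theorem \ref{textbook}(c).
\end{proof}

\section{$g$-elements} \label{g-elements}

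Let $a_{pq}$, for $0\le p\le d$ and $1\le q\le n$, be indeterminates. Set
$$\theta_p=\sum_{q=1}^n a_{pq}x_q,\qquad \omega=\theta_0,\qquad \Theta=(\theta_1,\dots,\theta_d).$$
We work first over the field of rational functions $K=\F_2(a)$. Each $D_\sigma$ is the determinant of a matrix of distinct indeterminates, so $\Theta$ is a l.s.o.p.\ for $K[\Delta]$.

Let $P=\F_2[a,x]$ be the polynomial ring in all of the $a_{pq}$ and $x_q$. Define an additive map $\rho:P\to P$ by sending each monomial which is a square to its square root, and every other monomial to zero. Then
\begin{equation} \label{rho}
\rho(y^2z)=y\,\rho(z)\ \text{ for all } y,z\in P,\qquad\text{and}\qquad \rho(I_\Delta P)\subseteq I_\Delta P.
\end{equation}
The first formula is clear for monomials, and both of its sides are additive in $y$ and in $z$ because the characteristic is two. The inclusion holds because a monomial and its square involve the same variables.

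The next lemma requires no ear decomposition.

\begin{lem}[{cf.\ \cite[Lemma 3.3]{HM}}] \label{root}
Let $e\in\{0,1\}$ and suppose that $\omega^ew^2=0$ in $K(\Delta)$. Then $\mu w=0$ in $K(\Delta)$ for every monomial $\mu$ in $x_1,\dots,x_n$ with $2\deg\mu\ge d+e$.
\end{lem}

\begin{proof}
Represent $w$ by a polynomial. After multiplying it by a nonzero element of $\F_2[a]$ to clear denominators, we may assume that $w\in P$ and
\begin{equation} \label{relation}
\omega^ew^2=b+\theta_1c_1+\dots+\theta_dc_d,\qquad b\in I_\Delta P,\quad c_p\in P.
\end{equation}
Below, all products run over the $d+e$ indices $p=1-e,\dots,d$, so that $\prod\theta_p=\omega^e\theta_1\cdots\theta_d$. Since $\mu^2$ has degree at least $d+e$, we can write $\mu^2=\nu\prod x_{q(p)}$ for some monomial $\nu$ and some indices $q(p)$. Put $\alpha=\prod a_{p,q(p)}$.

Expand $\alpha\nu\prod\theta_p$ by choosing one term from each $\theta_p$. Choosing $a_{p,q(p)}x_{q(p)}$ for every $p$ gives $(\alpha\mu)^2$. Any other choice leaves some $a_{p,q(p)}$ with exponent one, so it does not give a square. Therefore
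$$\rho(\alpha\nu\,\omega^e\theta_1\cdots\theta_d)=\alpha\mu.$$

Now multiply (\ref{relation}) by $\alpha\nu\,\theta_1\cdots\theta_d$ and apply $\rho$, using (\ref{rho}). The left side becomes $\alpha\mu w$. On the right, the first term stays in $I_\Delta P$. The term containing $c_p$ is a multiple of $\theta_p^2$, so $\rho$ sends it to a multiple of $\theta_p$. Thus $\alpha\mu w=0$ in $K(\Delta)$, and $\alpha$ is a nonzero element of $K$.
\end{proof}

\begin{prop} \label{char two}
Suppose the socle of $K(\Delta)$ is zero in degrees less than $d$. If $2i+s\le d$, then $\omega^s:K(\Delta)_i\to K(\Delta)_{i+s}$ is injective.
\end{prop}

\begin{proof}
We induct on $s$, there being nothing to prove for $s=0$. Let $s\ge1$ and suppose $\omega^su=0$ with $u\in K(\Delta)_i$. Write $s=2r+e$ with $e\in\{0,1\}$, and let $w=\omega^ru$. Then $\omega^ew^2=\omega^su^2=0$ and
$$2(d-i-r)=2d-(2i+s)+e\ge d+e.$$
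By Lemma \ref{root}, every monomial of degree $d-i-r$ annihilates $w$. On the other hand, by the hypothesis on the socle, a nonzero element of degree $i+r$ can be multiplied by one variable after another, staying nonzero, until it reaches degree $d$. Hence $\omega^ru=w=0$. Since $r<s$, induction gives $u=0$.
\end{proof}

\begin{thm} \label{main}
Let $\Delta$ have an ear decomposition, for instance a convex one. Then $G(\Delta)$ is nonempty over every field $k$ of characteristic zero, and also over every infinite field $k$ of characteristic two.
\end{thm}

\begin{proof}
View $\omega$ and the $\theta_p$ as elements of $\Z[a][x]$, graded by degree in $x$. Fix $0\le i\le d/2$. Form all products of degree $d-i$ of a monomial in $x$ with one of $\theta_1,\dots,\theta_d$, $\omega^{d-2i}$, or with a monomial generator of $I_\Delta$. Their coefficient vectors are the rows of a matrix $M_i$ over $\Z[a]$. It has one column for each of the $N_i$ monomials in $x$ of degree $d-i$.

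Give the $a_{pq}$ values in an infinite field $F$ so that $\Theta$ is a l.s.o.p. Then $N_i-\rank M_i$ is the dimension of the cokernel of $\omega^{d-2i}:F(\Delta)_i\to F(\Delta)_{d-i}$. By Proposition \ref{socle} and Theorem \ref{textbook}(a), the source and target of this map have dimensions $h_i$ and $h_{d-i}$. So the map is injective if and only if
\begin{equation} \label{rank}
\rank M_i\ge N_i-h_{d-i}+h_i.
\end{equation}

By Propositions \ref{socle} and \ref{char two}, (\ref{rank}) holds over $K$. Thus $M_i$ has a minor $E_i\in\Z[a]$ of size $N_i-h_{d-i}+h_i$ which is nonzero modulo two. The polynomial $\prod_iE_i\prod_\sigma D_\sigma$ is then nonzero modulo two, and hence nonzero in $k[a]$. As $k$ is infinite, there are values of the $a_{pq}$ in $k$ at which it does not vanish. For these values $\Theta$ is a l.s.o.p.\ and (\ref{rank}) holds for every $i$. Therefore $(\omega,\Theta)\in G(\Delta)$.
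\end{proof}

Recall that an {\it M-vector} is an initial segment of the Hilbert function of a standard graded algebra. Set $g_0=1$ and $g_i=h_i-h_{i-1}$.

\begin{cor}[{\cite{Ch,Sw} in the convex case}]
If $\Delta$ has an ear decomposition, then $h_i\le h_{d-i}$ for $i\le d/2$, and $(g_0,\dots,g_{\lceil d/2\rceil})$ is an M-vector. In particular, $h_0\le\dots\le h_{\lceil d/2\rceil}$.
\end{cor}

\begin{proof}
Take $(\omega,\Theta)\in G(\Delta)$ over the rationals. The first claim is a comparison of dimensions. If $1\le i\le\lceil d/2\rceil$, then a positive power of $\omega$ is injective on $k(\Delta)_{i-1}$, and so $\omega$ itself is. Hence $g_i$ is the dimension of the degree $i$ part of $k(\Delta)/\omega k(\Delta)$.
\end{proof}

Several ideas above are borrowed. The induction on ears and the first exact sequence in Proposition \ref{socle} come from \cite{Sw}, where $I$ is identified with a canonical module. Embedding $I$ in the face ring of the capped ear makes that identification unnecessary. Studying squares over a field of generic coefficients in characteristic two is the idea of Papadakis and Petrotou \cite{PP}. The induction which halves the exponent of $\omega$ appears in \cite[Section 4]{AKOPP}, and specialization from characteristic two to characteristic zero is used in \cite{KX}. The map $\rho$ is the standard Frobenius splitting of a polynomial ring, and multiplying by $\theta_1\cdots\theta_d$ is familiar from Fedder's criterion \cite{Fe}.

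The closest earlier work is that of Hibi and Miyashita \cite{HM}. Lemma \ref{root} follows from their Lemma 3.3 and Example 3.2. They also multiply a relation by the product of the parameters. They then differentiate with respect to the coefficients, recombine the resulting identities, and apply a splitting extended to a localization. In our proof one application of $\rho$ to one polynomial identity does all of this. Their Lefschetz theorem for $F$-pure algebras \cite[Theorem B]{HM} covers spheres in characteristic two, but its hypothesis forces the ring to be Gorenstein away from the homogeneous maximal ideal. This fails for $k[\Delta]$ as soon as $d\ge2$ and $m\ge2$, since a facet of $\partial\Delta_2$ lies in at least three facets of $\Delta$. Proposition \ref{char two} needs only the condition on the socle.

\section{Doubly Cohen-Macaulay complexes}

A complex is {\it doubly Cohen-Macaulay} over $k$ if it is Cohen-Macaulay and remains so, with the same dimension, after any one vertex is deleted. Swartz asked whether these complexes have $g$-elements \cite[Problem 4.2]{Sw}. An affirmative answer is given in \cite[Section 3]{APP}. The argument above recovers the following case.

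\begin{thm}
If $\Delta$ is doubly Cohen-Macaulay over $\F_2$, then $G(\Delta)$ is nonempty over every infinite field $k$ of characteristic zero or two.
\end{thm}

\begin{proof}
The proof of Theorem \ref{main} used the ears only to know that $k[\Delta]$ and $K[\Delta]$ are Cohen-Macaulay and that the socle of $K(\Delta)$ is zero in degrees less than $d$. By Reisner's criterion \cite[Section II.4]{St}, a complex is Cohen-Macaulay exactly when the reduced homology of each link vanishes below the dimension of that link. By the universal coefficient theorem, this vanishing passes from $\F_2$ to $k$ and to $K$. So $\Delta$ is doubly Cohen-Macaulay over both fields. Finally, for a doubly Cohen-Macaulay complex of dimension $d-1$, the socle of any reduction by a l.s.o.p.\ lies in degree $d$ \cite{Ba}, \cite[Section III.3]{St}.
\end{proof}

Our method says nothing about complexes which are doubly Cohen-Macaulay over the rationals but not over $\F_2$.

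\begin{prob}
Is there an equally elementary argument for such complexes, or for spheres in odd characteristic?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AKOPP} K.~Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis and V.~Petrotou, Frobenius identities for the volume map on Cohen--Macaulay rings, arXiv:2605.02479, 2026.

\bibitem{APP} K.~Adiprasito, S.~A. Papadakis and V.~Petrotou, Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles, arXiv:2101.07245, 2021.

\bibitem{Ba} K.~Baclawski, Cohen-Macaulay connectivity and geometric lattices, {\it European J. Combin.} 3 (1982), 293--305.

\bibitem{BH} W.~Bruns and J.~Herzog, {\it Cohen-Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Ch} M.~K. Chari, Two decompositions in topological combinatorics with applications to matroid complexes, {\it Trans. Amer. Math. Soc.} 349 (1997), 3925--3943.

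\bibitem{Fe} R.~Fedder, $F$-purity and rational singularity, {\it Trans. Amer. Math. Soc.} 278 (1983), 461--480.

\bibitem{HM} T.~Hibi and S.~Miyashita, Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors, arXiv:2611.31151, 2026.

\bibitem{KX} K.~Karu and E.~Xiao, On the anisotropy theorem of Papadakis and Petrotou, {\it Algebr. Comb.} 6 (2023), 1313--1330.

\bibitem{Mc} P.~McMullen, On simple polytopes, {\it Invent. Math.} 113 (1993), 419--444.

\bibitem{PP} S.~A. Papadakis and V.~Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815, 2020.

\bibitem{St2} R.~P. Stanley, The number of faces of a simplicial convex polytope, {\it Adv. Math.} 35 (1980), 236--238.

\bibitem{St} R.~P. Stanley, {\it Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.

\bibitem{Sw} E.~Swartz, $g$-elements, finite buildings and higher Cohen-Macaulay connectivity, {\it J. Combin. Theory Ser. A} 113 (2006), 1305--1320.

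\end{thebibliography}

\end{document}
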